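# Two Hands Need Only Temperature 2 (and scale factor 3)

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cannon et al. showed that the seedless two-handed model of tile self-assembly can simulate every seeded system, using scale factor 5 and, in general, temperature 4. We determine exactly which scale factors and temperatures suffice. Every seeded system, whatever its temperature, is simulated by a two-handed system at temperature 2 and scale factor 3. Both constants are optimal: we exhibit a single seeded system that cannot be simulated at temperature 1 at any scale, nor at scale factor 1 or 2 at any temperature. At scale factor 4 and temperature 2, a linear number of tile types is enough.

## 1 Introduction

In tile self-assembly, a structure is specified by designing square tiles whose sides carry glues. Two objects stick together when their matching glues have total strength at least a threshold, the *temperature*. Models of this process differ in which objects are allowed to meet, and the standard way to compare two models is to ask whether one can imitate the growth of the other after each tile is replaced by an $m\times m$ block.

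**One seed or none.** In Winfree's *abstract Tile Assembly Model* (aTAM) [9], single tiles join one assembly that grows from a seed. In the *Two-Handed Tile Assembly Model* (2HAM), there is no seed and any two assemblies may join. A two-handed simulator must therefore prevent growth from starting in the wrong place. A simulator at temperature 2 has a second problem. A simulated tile may need all four of its neighbors in order to attach, but no attachment in the simulator can insist on more than two bonds.

**Earlier work.** Luhrs [7] gave block replacements for restricted classes of seeded systems. Cannon, Demaine, Demaine, Eisenstat, Patitz, Schweller, Summers and Winslow [2, Theorems 4.8–4.10] gave the general result: scale factor 5 suffices, at temperature $\min(4,\max(2,\tau))$ when the seeded system has temperature $\tau$. As Woods notes [10], composing their construction with the intrinsically universal tile set of Doty et al. [5] lowers the temperature to 2, but the scale factor then grows with the simulated tile set. To our knowledge, neither a simulation of all systems at temperature 2 and constant scale nor a general simulation at scale below 5 was known. Lowering the temperature cannot be taken for granted, since 2HAM systems themselves cannot in general be simulated at a lower temperature [3]. Scale lower bounds for a different task, replacing a large aTAM seed by a single tile, appear in [1].

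**Our results.** We settle the question for both parameters.

**Theorem 1.1.** *Let $m$ and $\theta$ be positive integers. Every singly seeded aTAM system can be simulated at scale factor $m$ by a 2HAM system of temperature $\theta$ if and only if $m\ge 3$ and $\theta\ge 2$.*

| aTAM systems | 2HAM temperature | Scale factor | Tile types | Reference |
|---|---|---|---|---|
| $\tau\le2$ | 2 | 5 | $O(\lvert T\rvert)$ | [2] |
| $\tau=3$ | 3 | 5 | $O(\lvert T\rvert)$ | [2] |
| $\tau\ge4$ | 4 | 5 | $O(\lvert T\rvert)$ | [2] |
| all | **2** | **4** | $O(\lvert T\rvert)$ | thm. 4.4 |
| all | **2** | **3** | $O(\lvert T\rvert^3)$ | thm. 4.8 |
| all | 1 | any | impossible | thm. 3.1 |
| all | any | 1 or 2 | impossible | thm. 3.1 |

Table 1: Simulating an aTAM system with tile set $T$ and temperature $\tau$.

**Impossibility:** [Section 3]

1. One fixed temperature-1 aTAM system has no two-handed simulation with $\theta=1$ or with $m\le2$. This holds even if the simulator may place tiles in blocks diagonal to the represented assembly, as [2] permits.

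**Simulation:** [Section 4]

2. For all $m\ge4$ and $\theta\ge2$, every aTAM system is simulated with $O(m^2|T|)$ tile types. Taking $m=4$ and $\theta=2$ improves both constants of [2] and keeps the tile complexity linear.
3. For $m=3$ and all $\theta\ge2$, every aTAM system is simulated with $O(|T|^3)$ tile types.

Both simulations also meet the stricter requirements used in later work [6]: they place no diagonal tiles, and they preserve terminal assemblies.

From [2] we borrow inward and outward glues, minimal glue sets, and the idea of letting a prefabricated part attach inside a partly built frame. The new ingredients are a pinwheel layout of the block, parts that merge two inputs without choosing a tile, and, at scale 3, a way of letting the last part to arrive make that choice. The lower bound splices assembly sequences, in the spirit of the window movie arguments of Meunier et al. [8].

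## 2 Preliminaries and notation

Points of $\mathbb Z^2$ are called *cells*. Directions are numbered clockwise modulo 4, with $0,1,2,3$ for north, east, south and west. A *glue* is a label together with a nonnegative integer strength. A *tile type* $t$ has a glue $t_d$ on each side $d$. An *assembly* is a nonempty partial map from cells to tile types, and $\alpha\sqsubseteq\beta$ means that $\beta$ extends $\alpha$. Adjacent tiles form a *bond* if their abutting glues are equal and have positive strength. The bonds form the *binding graph*. Assemblies are finite unless we say otherwise.

### 2.1 The abstract tile assembly model (aTAM)

An aTAM system $\mathcal T=(T,s,\tau)$ consists of a finite set $T$ of tile types, a seed type $s\in T$ and a temperature $\tau\ge1$. As in [2, Section 4], the seed is a single tile. We write $\beta\to^1\beta'$ if $\beta'$ adds to $\beta$ one tile whose bonds have total strength at least $\tau$. The *producible* assemblies are those reachable from $s$ placed at the origin.

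### 2.2 Two-handed tile assembly model (2HAM)

A 2HAM system $\mathcal S=(S,\theta)$ consists of a finite tile set and a temperature. Every single tile, at any cell, is producible. If $\alpha$ and $\gamma$ are producible and disjoint, and the bonds between them have total strength at least $\theta$, then $\alpha\cup\gamma$ is producible and we write $\alpha\to^1\alpha\cup\gamma$. Producible assemblies are *stable*: every cut of the binding graph has strength at least $\theta$.

In both models, $\to$ denotes a finite sequence of steps, also called a *run*, and an assembly is *terminal* if nothing can attach to it. We use one result of Doty.

**Theorem 2.1** ([4, Section 5]). *If two producible 2HAM assemblies $\gamma$ and $\alpha$ have a common cell and agree on all common cells, then $\gamma\cup\alpha$ is producible and $\gamma\to\gamma\cup\alpha$.*

### 2.3 Simulation definition

*Block* $(i,j)$ is the set of cells $(mi,mj)+\{0,\dots,m-1\}^2$. Each tile type of the simulator has an *offset* in $\{0,\dots,m-1\}^2$. Every producible assembly must have a translate in which each tile is congruent to its offset modulo $m$, and we always work with such translates.

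Let $R$ be a partial function from nonempty block contents to $T$. Applying $R$ to each block of $\alpha$ gives the *represented* assembly $R^*(\alpha)$. A block on which $R$ is defined is *resolved*. An assembly is *live* if it has a resolved block and *free* otherwise.

**Definition 2.2.** $\mathcal S$ *simulates* $\mathcal T$ *at scale factor* $m$ if there are offsets and a function $R$ with the following properties.

1. Equivalent production:
   - (a) Up to translation, the live producible assemblies of $\mathcal S$ represent exactly the producible assemblies of $\mathcal T$.
   - (b) A free producible assembly lies in one block. In a live producible assembly, each nonempty block is resolved or is among the eight blocks around a resolved block.
2. Equivalent dynamics: for every live producible $\alpha$, with $\beta=R^*(\alpha)$,
   - (a) if $\alpha\to^1\alpha'$, then $R^*(\alpha')=\beta$ or $\beta\to^1R^*(\alpha')$;
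   - (b) if $\beta\to^1\beta'$, then $\alpha\to\alpha''\to^1\alpha'$ for some $\alpha'',\alpha'$ with $R^*(\alpha'')=\beta$ and $R^*(\alpha')=\beta'$.

The simulation has *no diagonal fuzz* if 1(b) holds with only the four blocks that share a side.

This is the definition of [2, Section 2.3] with two conventions made explicit. First, the offsets say how the grid of blocks is laid over an assembly. Second, unattached parts of the simulator, which correspond to no aTAM assembly, represent nothing and are not subject to condition 2. Note that 2(b) is demanded of *every* $\alpha$, so a block may not commit to a tile type before it resolves.

## 3 Can two hands make do with less?

**Theorem 3.1.** *There is a temperature-1 aTAM system $\mathcal L$ such that every 2HAM simulation of $\mathcal L$ has temperature $\theta\ge2$ and scale factor $m\ge3$.*

We prove the two bounds in Lemmas 3.3 and 3.7. The system $\mathcal L$ is a ladder whose rungs grow from both ends. Its *frame* consists of:

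- the base $\{(x,0):|x|\le4\}$, with the seed at the origin;
- two trunks $\{(\pm4,y):y\ge0\}$;
- for each $y\in\{8,16,\dots\}$, a *rung*, made of a left arm $\{(x,y):-3\le x\le-1\}$ and a right arm $\{(x,y):1\le x\le3\}$.

The frame is a tree rooted at the seed. Each of its other tiles attaches to its parent by a strength-1 glue naming the child's type. Base tiles have distinct types, and above the base the type is determined by $(x,\,y\bmod 8)$.

On the rung at height $y$, the positions $(\pm1,y)$ are the *tips*, $(0,y)$ is the *gate*, and the six positions $(x,y\pm1)$ with $|x|\le1$ are the *petals*. There are four gate types: for each bit $b$, one binds to the left tip and one binds to the right tip. The petals $(0,y\pm1)$ bind to the gate, the other four petals bind to those two, and the types and glues of all petals record $b$. All remaining glues have strength 0.

The side by which a tile attaches is never exposed, so growth always proceeds from parent to child. Hence the seed type occurs only at the origin, and every petal carries the bit of its gate.

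For the rest of the section, suppose that $(S,\theta)$ simulates $\mathcal L$ at scale factor $m$. The *seed block* of a live assembly is the block that represents the seed. We take it to be block $(0,0)$.

### 3.1 Temperature 1

**Lemma 3.2.** *Let $\alpha$ be live and producible, and let $\gamma\sqsubseteq\alpha$ be producible with no tile in the seed block of $\alpha$. Then $\gamma$ is free, and so lies in one block. In particular, a bond of $\alpha$ between two different blocks, neither of them the seed block, has strength less than $\theta$.*

*Proof.* Theorem 2.1 gives $\gamma\to\alpha$. If $\gamma$ were live, one of its blocks would represent the seed by 1(a). By 2(a), that block would represent the seed in $\alpha$ too, a contradiction. For the last claim, two tiles joined by a bond of strength at least $\theta$ form a producible assembly. ∎

**Lemma 3.3.** $\theta\ge2$.

*Proof.* Take a producible assembly that represents a tile at $(4,0)$. Its binding graph is connected, so it has a bond between block columns 2 and 3. By Lemma 3.2 this bond has strength less than $\theta$. ∎

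### 3.2 Scale factors 1 and 2

Intuitively, at scale 2 an arm can enter the gate block only by filling its near column. To resolve the gate, it must then fill a row of a petal block as well. If the opposite arm arrives at this moment, the gate is walled off from that petal before the bit has been chosen.

Call two empty cells *joined* if a path of adjacent empty cells connects them. The following is the usual parity property of closed curves in the plane.

**Observation 3.4.** *Consider a closed polygonal curve whose segments connect adjacent or diagonally adjacent occupied cells. If some polygonal path between two empty cells meets the curve only once, and crosses it there, then the two cells are not joined.*

Choose a live producible assembly $\alpha_1$ with as many tiles as possible in its seed block. If $\alpha_1\to\alpha$, then every assembly that attaches to $\alpha$ is free. Indeed, by 2(a) a live one would have the same seed block as $\alpha$, and so would add a tile to that block. Thus every step after $\alpha_1$ adds a connected *part* that lies in one block.

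**Lemma 3.5.** *Suppose that $\alpha_1\to\alpha$ and that $R^*(\alpha)$ contains a tip of some rung but not its gate. Then each petal block of that rung has an empty cell joined to an empty cell of the gate block.*

*Proof.* Suppose this fails for some petal. For $b\in\{0,1\}$, condition 2(b) gives a run $\rho_b$ from $\alpha$ that resolves the gate and that petal with bit $b$.

Each part in these runs lies in one component of the empty cells of $\alpha$. It binds only to $\alpha$ and to earlier parts in the same component. We may therefore perform the steps of $\rho_0$ in the components that meet the gate block, and the steps of $\rho_1$ in all other components. The result represents a gate with bit 0 and a petal with bit 1, contradicting 1(a). ∎

Next we arrange for the two sides of the ladder to grow independently. Fix $h\equiv4\pmod 8$ larger than the height of every tile of $R^*(\alpha_1)$. Call $\alpha$ *tame* if $\alpha_1\to\alpha$ and, on every rung above $h$, the assembly $R^*(\alpha)$ has no gate tile and has tiles in at most one arm. Then $\alpha_1$ is tame.

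Let $Z$ be the set of blocks $(0,j)$ with $j\le h$. By 1(b), only those with $j\ge-1$ can be occupied. So we can choose a tame $\alpha_0$ with as many tiles as possible in $Z$. A run from $\alpha_0$ that ends in a tame assembly adds nothing to $Z$.

Fix a rung whose height $y$ exceeds both $h$ and the height of every tile of $R^*(\alpha_0)$ by at least 8. Write $[i,j]$ for block $(i,y+j)$. From now on, cell coordinates are measured from the southwest cell of the gate block $[0,0]$.

By 2(b), there is a *left run* from $\alpha_0$ that resolves the missing positions on the path to the left tip of this rung, then resolves the gate, and resolves nothing else. Until the gate resolves, its assemblies are tame, and 1(b) gives:

$$\text{if } |i|,|j|\le2 \text{ and } [i,j] \text{ is nonempty, then } i\le0 \text{ and } |j|\le1. \tag{3.1}$$

Define a *right run* from $\alpha_0$ symmetrically.

**Lemma 3.6.** *Suppose $m\le2$. Then $m=2$, and before the gate resolves, the left run passes through both of the following.*

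1. *An assembly in which the blocks $[0,-1]$, $[0,0]$, $[0,1]$ are empty and the cells $(-1,0)$, $(-1,1)$ are occupied.*
2. *An assembly in which the left tip is resolved, the cells $(0,0)$, $(0,1)$, $(0,2)$, $(1,2)$ are occupied, and $(1,1)$ is empty; or one in which the north–south mirror image of this holds.*

*Proof.* Let $P$ be the first part placed in a block $[0,r]$ with $|r|\le1$, and let $\alpha$ be the assembly just before that step. Since $P$ is free, the step resolves nothing. By 1(b), the left tip is therefore resolved in $\alpha$.

By (3.1), $P$ binds only to tiles of $[-1,r]$, and by Lemma 3.2 it needs at least two bonds. So $m=2$, the part $P$ covers the west column of $[0,r]$, and $\alpha$ covers the east column of $[-1,r]$. The two tiles of that east column are not bound to each other with strength $\theta$ or more. Otherwise they would form with $P$ a producible assembly in two blocks, contrary to Lemma 3.2.

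*We claim that $r=0$.* Suppose $r=1$; the case $r=-1$ is symmetric. The cells $p=(-1,3)$ and $p'=(-1,2)$ are occupied in $\alpha$, and the cells north and east of $p$ are empty. Stability forces $q=(-2,3)$ to be occupied. By Lemma 3.5, the remaining cell $(-2,2)$ of the petal block $[-1,1]$ is empty and is joined to the gate block.

The set $\{p,q\}$ can be bound to the rest of $\alpha$ only along the edge $pp'$ and the west side of $q$. Each has strength less than $\theta$, so both are bonds. A bond weaker than $\theta$ is not a bridge, so $pp'$ lies on a cycle of the binding graph. The path
$$(-2,2),\quad(-\tfrac32,\tfrac52),\quad(-\tfrac12,\tfrac52),\quad(0,2)$$
crosses this cycle exactly once. But $(0,2)$ is an empty cell adjacent to the empty gate block, so this contradicts Observation 3.4. Hence $r=0$, and $\alpha$ satisfies item 1.

*For item 2,* note that as long as the parts placed in the gate block after $P$ bind only inside that block, its content is a producible assembly. By Lemma 3.2 it is then unresolved. So there is a first such part $Q$ that has a bond to a tile outside the block. Consider the assembly just before $Q$ attaches; its gate is unresolved.

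The part $Q$ lies in the east column of the gate block, and $[1,0]$ is empty. Up to reflection, $Q$ therefore covers $(1,1)$ and binds to a tile at $(1,2)$. If $(0,2)$ were empty, the tiles of $[0,1]$ could be bound to the rest of the assembly only along the west side of $(0,3)$. That bond is weaker than $\theta$, contradicting stability. So $(0,2)$ is occupied. ∎

**Lemma 3.7.** $m\ge3$.

*Proof.* Suppose $m\le2$. Let $\alpha_L$ be the assembly of the left run given by item 2 of Lemma 3.6. We treat the case stated there, since its mirror image is handled in the same way. Let $\alpha_R$ be the assembly of the right run given by the east–west mirror image of item 1. In $\alpha_R$ the cells $(2,0)$ and $(2,1)$ are occupied, and every block $[i,j]$ with $-2\le i\le0$ and $|j|\le2$ is empty. Both assemblies are tame, so both agree with $\alpha_0$ on $Z$.

Call a block $(i,j)\notin Z$ *western* if $i<0$, or if $i=0$ and it is within one row of a rung whose left tip belongs to $R^*(\alpha_L)$. Call every other block outside $Z$ *eastern*.

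In neither $\alpha_L$ nor $\alpha_R$ is a nonempty western block adjacent to a nonempty eastern block. Such a pair would include a block $(0,j)$ with $j>h$. By tameness and 1(b), a nonempty block of this kind is within one row of a rung on which exactly one arm has been started, and its neighbor on the side of the other arm is empty. It is western if the started arm is the left one, and eastern if it is the right one. (For $\alpha_R$, recall that on the chosen rung these blocks are empty.) Its nonempty neighbors in column 0 belong to the same rung. So no such pair exists.

It follows that the steps leading from $\alpha_0$ to $\alpha_L$ that take place in western blocks form a run by themselves. Call its result $\alpha_L'$. Similarly, the eastern steps leading to $\alpha_R$ give an assembly $\alpha_R'$. The two runs use disjoint sets of blocks, so $\alpha_0\to\gamma$ for $\gamma=\alpha_L'\cup\alpha_R'$. On the blocks $[i,j]$ with $|i|,|j|\le2$, the assembly $\gamma$ agrees with $\alpha_L$ for $i\le0$ and with $\alpha_R$ for $i\ge1$. In particular, its left tip is resolved and its gate is not.

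Form a closed curve as follows. Follow bonds of $\alpha_L'$ from $(1,2)$ to a tile of $\alpha_0$, then bonds of $\alpha_R'$ to $(2,1)$, then the diagonal back to $(1,2)$. Near the gate, neither $\alpha_L'$ nor $\alpha_R'$ has a bond across the line $x=\frac32$. So the path
$$(1,1),\quad(\tfrac32,\tfrac32),\quad(\tfrac32,4),\quad(1,4)$$
meets the curve only where it crosses the diagonal. By Observation 3.4, the cell $(1,1)$ is not joined in $\gamma$ to the empty block $[0,2]$.

The empty cells of the gate block are $(1,1)$ and possibly its neighbor $(1,0)$. The empty cells of the petal block $[0,1]$ lie in its top row, next to $[0,2]$. Hence no empty cell of this petal block is joined to an empty cell of the gate block, contradicting Lemma 3.5. ∎

## 4 Simulating aTAM with 2HAM

Fix $\mathcal T=(T,s,\tau)$, a scale factor $m\ge3$ and a temperature $\theta\ge2$. The simulator has *strong* glues of strength $\theta$ and *weak* glues of strength $\lceil\theta/2\rceil$. Two weak bonds suffice for an attachment, and one does not.

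Let $G$ be the set of glues occurring in $T$, so $|G|\le4|T|$. An assignment of glues to some of the four sides *supports* $t$ if the sides $d$ that are assigned $t_d$ have total strength at least $\tau$. A *minimal side set* of $t$ is an inclusion-minimal set of sides on which the glues of $t$ have total strength at least $\tau$.

### 4.1 Assembling with pieces

We first dispose of the two-handed behavior common to both constructions.

A *piece* is a set of cells of a block together with a spanning tree. Each cell has a tile type used nowhere else, and each tree edge has a strong glue used nowhere else. Every other side has strength 0 or carries a weak glue, which is either a *plug* or a *socket* and has a *message*. The label of a weak glue records the message, the position of the edge modulo $m$, and the direction from plug to socket. Thus a plug binds only to a socket with the same message, and all bonds respect offsets. A *fragment* is a subtree of a piece.

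**Definition 4.1.** A *kit* is a finite set of pieces. One of them, the *seed piece*, has no sockets and has a designated subtree called its *stem*. Every other piece has exactly two sockets, and its *stem* is the tree path between the cells that carry them. We require:

- **(K1)** Two disjoint fragments, neither containing the stem of the seed piece, share at most one weak bond.
- **(K2)** If two pieces placed in the same block overlap, then their stems overlap.

A *layout* is obtained from the seed piece by repeatedly *adding* a piece whose cells are empty and whose two sockets both face matching plugs. A *partial layout* keeps, from each piece of a layout, a fragment containing its stem, in such a way that all sockets are still bound.

**Lemma 4.2.** *In the 2HAM system defined by a kit, every producible assembly is a partial layout or a fragment without the seed stem. Only such fragments attach to a partial layout, and each attachment either leaves the underlying layout unchanged or adds one piece to it. Conversely, a producible partial layout can grow into its layout, and a piece can then be added in one step.*

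*Proof.* We use induction on the formation of an assembly. There are three kinds of step.

Two fragments without the seed stem can join, by (K1), only through a strong bond. They then belong to the same placed piece and form a larger fragment. If it contains the seed stem, it is a partial layout.

Two partial layouts cannot join. Neither has an exposed socket, so there is no weak bond between them. A strong bond would imply that both contain the stem of the same placed piece, so they would overlap.

Finally, let a fragment $F$ without the seed stem attach to a partial layout $\alpha$. If there is a strong bond, then $F$ extends a piece of $\alpha$. It avoids the stem of that piece, so it has no sockets. Otherwise there are two weak bonds, and these must use two sockets of $F$. Then $F$ contains the stem of its piece, and this stem avoids all stems in $\alpha$. By (K2), the piece is disjoint from the layout of $\alpha$, so it is a valid addition.

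For the converse, the pieces of a layout are disjoint, so their missing tiles can attach one at a time by strong bonds. Every whole piece is producible, and a piece being added attaches by its two sockets. ∎

A piece is *present* in a block if its stem is. Our functions $R$ depend only on which pieces are present. They map the seed piece alone to $s$, and they are undefined unless the seed piece or at least two pieces are present. So partial layouts are live and all other producible assemblies are free.

**Lemma 4.3.** *Suppose that a kit and such a function $R$ have the following two properties, for every layout $\Lambda$.*

- **Safety.** *Each nonempty block is resolved or shares a side with a resolved block. Adding a piece either leaves $R^*(\Lambda)$ unchanged or performs one step of $\mathcal T$.*
- **Progress.** *If $t$ can attach to $R^*(\Lambda)$ at $z$, then pieces can be added in block $z$ and its four neighbors so that the last one resolves $z$ to $t$ and the others leave $R^*(\Lambda)$ unchanged.*

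*Then the kit simulates $\mathcal T$ with no diagonal fuzz. Moreover, with infinite limits of assembly sequences included, the live producible assemblies represent exactly the producible assemblies of $\mathcal T$, and the live terminal ones represent exactly the terminal ones.*

*Proof.* By Lemma 4.2, Safety gives 1(b) and 2(a), and Progress gives 2(b). Induction from the seed piece gives 1(a). Each block changes only finitely often, so $R^*$ commutes with limits, and 1(a) extends to infinite assemblies.

Let $\alpha$ be live and terminal, and suppose a tile can attach to $R^*(\alpha)$ at $z$. Take a finite stage after which no block within distance two of $z$ changes. Progress supplies a piece that can be added at that stage, and hence to $\alpha$, a contradiction.

Conversely, let $\beta$ be terminal in $\mathcal T$. Follow an assembly sequence for $\beta$ using Progress, and interleave, in a fair order, all additions that leave the represented assembly unchanged. The limit $\alpha$ represents $\beta$. Suppose a piece could be added to $\alpha$. It could then be added at every sufficiently late stage, with the same effect on its block. It cannot resolve that block, by Safety and the terminality of $\beta$. So fairness would have added it. Hence $\alpha$ is terminal. ∎

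**The pinwheel.** Number the cells along side $d$ of a block clockwise from 1 to $m$. The first $m-1$ of them, $b_d(1),\dots,b_d(m-1)$, form *bar $d$*; the last is $b_{d+1}(1)$. The face of $b_d(i)$ on side $d$ of the block is its *front*. The other outer face of the corner $b_d(1)$ is its *back*. If primes denote the neighboring block across side $d$, then

$$\begin{aligned}&\text{the front of } b_d(1) \text{ meets the back of } b'_{d+3}(1),\\ &\text{the front of } b_d(2) \text{ meets the front of } b'_{d+2}(m-1).\end{aligned}\tag{4.1}$$

These two faces meet different bars of the neighbor. A piece with sockets on both can therefore enter a new block only after two separate pieces of the neighbor are in place. This is what prevents growth without a seed.

Below, $*$ and $!$ are special messages, and messages of different kinds are always distinct.

### 4.2 Simulating aTAM at any $\tau$ with scale factor $m\ge4$

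**Theorem 4.4.** *For all $m\ge4$ and $\theta\ge2$, every aTAM system $(T,s,\tau)$ is simulated at scale factor $m$ by a 2HAM system with temperature $\theta$ and $O(m^2|T|)$ tile types. All conclusions of Lemma 4.3 hold.*

We prove Theorem 4.4 in Lemmas 4.5, 4.6 and 4.7. Divide a block into nine *regions*. *Tail $d$* is the cell $x_d=b_d(m-1)$, *head $d$* is the rest of bar $d$, and the *core* is the interior square.

```
H0 H0 x0 H1
x3 C  C  H1
H3 C  C  x1
H3 x2 H2 H2
```

Figure 1: Heads (H), tails (x) and core (C) for $m=4$.

Let $q_d$ be the corner of the core adjacent to $x_d$. Weak glues occur only on the following edges, called *contacts*:

- the edges from tail $d$ to head $d$, to head $d+1$, and to $q_d$;
- the edge from $b_d(2)$ to $q_{d-1}$, which connects head $d$ to the core;
- the edges between blocks described in (4.1).

Intuitively, heads bring in the glues of the neighbors, and a tail can merge two of them into one message. The core then needs only two sockets to check up to four glues.

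**Heads and tails.** In Table 2, $a$ and $a'$ range over $G$, and $\bar a$ is a marked copy of $a$.

| Piece | Region | Sockets | Plugs |
|---|---|---|---|
| $\mathrm{In}(d,a)$ | head $d$ | front of $b_d(1)$: $*$; front of $b_d(2)$: $a$ | core, tail $d$, tail $d-1$: $a$; back: $*$ |
| $\mathrm{Out}(d,a)$ | head $d$ | tail $d-1$: $*$; core: $a$ | tail $d$: $\bar a$; back: $*$; front of $b_d(2)$: $*$ |
| $\mathrm{Pair}(d,a,a')$ | tail $d$ | head $d$: $a$; head $d+1$: $a'$ | core: $(a,a')$ |
| $\mathrm{Wit}(d,a)$ | tail $d$ | head $d$: $a$; front: $*$ | core: $!$; head $d+1$: $*$ |
| $\mathrm{End}(d,a)$ | tail $d$ | head $d$: $a$; core: $*$ | head $d+1$: $*$ |
| $\mathrm{End}(d,\bar a)$ | tail $d$ | head $d$: $\bar a$; core: $*$ | head $d+1$: $*$; front: $a$ |

Table 2: Heads and tails, with the message on each contact.

We include $\mathrm{Wit}(d,a)$ only if $a$ has strength at least $\tau$. We include $\mathrm{Pair}(d,a,a')$ only if $(a,a')=(t_d,t_{d+1})$ for some $t$ with a minimal side set containing $d$ and $d+1$. Both glues of a Pair then have strength less than $\tau$.

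**Cores.** For each $t\in T$ and each minimal side set $M$ of $t$, there is a piece $\mathrm{Core}(t,M)$ with the sockets in Table 3.

| $M$ | First socket | Second socket |
|---|---|---|
| $\{d\}$ | head $d$: $t_d$ | tail $d$: $!$ |
| $\{d,d'\}$ | head $d$: $t_d$ | head $d'$: $t_{d'}$ |
| $\{d,d+1,d+2\}$ | tail $d$: $(t_d,t_{d+1})$ | head $d+2$: $t_{d+2}$ |
| $\{0,1,2,3\}$ | tail 0: $(t_0,t_1)$ | tail 2: $(t_2,t_3)$ |

Table 3: The sockets of $\mathrm{Core}(t,M)$.

Each remaining contact of the core is a plug, with message $t_e$ toward head $e$ and message $*$ toward a tail. The two sockets lie on different corners of the core. We choose the spanning tree so that the stem is an arc of the core's boundary containing at least three corners.

**The seed.** The seed piece covers the core and head 0. Its head has the plugs of $\mathrm{Out}(0,s_0)$. Its core has a plug $s_e$ toward head $e$ for $e\ne0$, and a plug $*$ toward each tail. Its stem runs from $b_0(m-2)$ along the head to $b_0(2)$, and then around the boundary of the core through $q_3,q_2,q_1,q_0$. In the arguments below it counts both as a core for $s$ and as $\mathrm{Out}(0,s_0)$.

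Let $R$ be $s$ if the seed piece is present. Otherwise let it be $t$ if some $\mathrm{Core}(t,M)$ and some In are present, and undefined if not. There are $O(|T|)$ pieces, each with at most $m^2$ tiles.

**Lemma 4.5.** *These pieces form a kit.*

*Proof.* Two regions, whether in the same block or in different blocks, share at most one contact. This proves (K1) except for fragments of the seed piece. The only region that faces two plugs of the seed piece is tail 0. Those plugs are at the two ends of the seed stem, so (K1) holds here too.

For (K2), the stem of every piece covering head $d$ contains $b_d(2)$, and tails are single cells. The stem of every piece covering the core contains at least three of its four corners. ∎

**Lemma 4.6.** *Safety holds. Moreover, if a block of a layout contains $\mathrm{In}(d,a)$, then its neighbor across side $d$ represents a tile with glue $a$ on side $d+2$.*

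*Proof.* Only In has both sockets on the outside of its block. So the first piece in any block other than the seed's is an In, and a block is resolved exactly when it contains a core.

By (4.1), $\mathrm{In}(d,a)$ requires $\mathrm{End}(d+2,\bar a)$ in the neighbor. This requires $\mathrm{Out}(d+2,a)$, which requires a core for a tile with glue $a$ on side $d+2$. This proves the second statement, and shows that every nonempty block is resolved or shares a side with a resolved block.

The represented assembly changes only when some $\mathrm{Core}(t,M)$ is added. Its sockets certify, directly or through Pair pieces, that head $d$ is $\mathrm{In}(d,t_d)$ for every $d\in M$. So $t$ can attach in $\mathcal T$. ∎

**Lemma 4.7.** *Progress holds.*

*Proof.* First we show that all heads and tails of a resolved block can be filled. At least one head is filled. Since all sockets in a layout are bound, the core has a plug on each contact that faces an empty region. If head $d$ is filled and tail $d$ is empty, an End piece therefore fits. If tail $d$ is filled and head $d+1$ is empty, then the tail is not a Pair, so it offers $*$ and an Out piece fits. Proceeding clockwise fills everything.

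Now suppose $t$ can attach at $z$, and fill the resolved neighbors of $z$ in this way. Suppose the neighbor across side $d$ represents a tile with glue $a$ facing $z$. Its head $d+2$ is not an In, by Lemma 4.6, because $z$ is unresolved. So that head is $\mathrm{Out}(d+2,a)$, and the following tail is $\mathrm{End}(d+2,\bar a)$. Its head $d+3$ has the plug $*$ on its back. By (4.1), all outside plugs needed by $\mathrm{In}(d,a)$ and $\mathrm{Wit}(d,a)$ in block $z$ are in place.

Choose a minimal side set $M$ of $t$ on which $t$ matches its neighbors. Block $z$ has no core, so it contains only In, Pair and Wit pieces. For each $d\in M$, head $d$ is empty or is already $\mathrm{In}(d,t_d)$. Fill the empty ones.

If $M=\{d\}$, then $t_d$ has strength at least $\tau$, so tail $d$ is not a Pair. It is empty or is $\mathrm{Wit}(d,t_d)$. If $|M|\ge3$, the glues $t_d$ with $d\in M$ have strength less than $\tau$. So each tail named in Table 3 is empty or is the required Pair. Add any missing tail, and then add $\mathrm{Core}(t,M)$. Only this last addition changes the represented assembly. ∎

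### 4.3 Simulating aTAM at any $\tau$ with scale factor 3

**Theorem 4.8.** *For all $\theta\ge2$, every aTAM system $(T,s,\tau)$ is simulated at scale factor 3 by a 2HAM system with temperature $\theta$ and $O(|T|^3)$ tile types. All conclusions of Lemma 4.3 hold.*

We prove Theorem 4.8 in Lemmas 4.9, 4.10 and 4.11. Bar $d$ now consists of a corner $k_d=b_d(1)$ and a middle cell $u_d=b_d(2)$, and the interior is one cell $c$.

```
k0 u0 k1
u3 c  u1
k3 u2 k2
```

Figure 2: The block for $m=3$.

Bar $d$ has three inner contacts: *center* (between $u_d$ and $c$), *next* (between $u_d$ and $k_{d+1}$), and *previous* (between $k_d$ and $u_{d-1}$). The *outer plugs for $t$* on bar $d$ are $t_d$ on the front of $u_d$, and $*$ on the front and the back of $k_d$.

Intuitively, there is no longer room for tails, so the center does two jobs. It may choose the tile itself. Alternatively, it may hold two adjacent inputs and leave the choice to one of the other two bars. If inputs take both of those bars, the block is full, but it also has no outputs to make. In that case $R$ reads the choice from labels, which the last piece to arrive can set to select any tile that fits.

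Enumerate $T=\{t^0,\dots,t^{n-1}\}$. In Table 4, $a,a'\in G$, and $r\in\mathbb Z_n$ is a *label*. The label distinguishes tile types but does not affect any message.

| Piece | Cells | Sockets | Plugs |
|---|---|---|---|
| $\mathrm{In}(d,a,r)$ | bar $d$ | front of $k_d$: $*$; front of $u_d$: $a$ | all inner contacts: $a$; back: $*$ |
| $\mathrm{Hold}(d,a,a',r)$ | $c$ | face $d$: $a$; face $d+1$: $a'$ | other faces: $[d,a,a']$ |
| $\mathrm{Pick}(t,d,a,d',a')$ | $c$ | face $d$: $a$; face $d'$: $a'$ | other faces: $t$ |
| $\mathrm{Elbow}(t,d)$ | $c$ and bar $d+1$ | face $d$ of $c$: $t_d$; back of $k_{d+1}$: $*$ | faces $d+2$, $d+3$ of $c$: $t$; front of $u_{d+1}$: $t_{d+1}$; front of $k_{d+1}$: $*$ |
| $\mathrm{Out}(e,t,\mu,\nu)$ | bar $e$ | center: $\mu$; next: $\nu$ | outer plugs for $t$; previous: $t$ |
| $\mathrm{Rev}(e,t,\mu,\nu)$ | bar $e$ | center: $\mu$; previous: $\nu$ | outer plugs for $t$ |
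| seed | $c$ and bar 0 | none | faces 1, 2, 3 of $c$: $s$; outer plugs for $s$; previous: $s$ |

Table 4: The pieces at scale factor 3. The stem of the seed piece is the whole piece.

All In pieces are included. The others are included under the following conditions.

- Hold: $(a,a')=(t_d,t_{d+1})$ for some $t\in T$.
- Pick: $d\ne d'$, and the glues $a,a'$ on sides $d,d'$ support $t$.
- Elbow: $t_d$ has strength at least $\tau$.
- Out: one of the following holds.
  - (i) $\mu=t$ and $\nu\in G\cup\{t\}$.
  - (ii) $\mu=[d,a,a']$, $e=d+2$ and $\nu=t$.
  - (iii) $\mu=[d,a,a']$, $e=d+2$, $\nu\in G$, and $a,a',\nu$ on sides $d,d+1,d+3$ support $t$.
  - (iv) $\mu=[d,a,a']$, $e=d+3$, $\nu=a$, and $a,a'$ on sides $d,d+1$ support $t$.
- Rev: $\mu=[d,a,a']$, $e=d+3$, $\nu\in G$, and $a,a',\nu$ on sides $d,d+1,d+2$ support $t$.

Here $[d,a,a']$ ranges over the at most $4n$ messages of Hold pieces. So there are $O(n^3)$ pieces, each with at most three tiles.

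Call Pick, Elbow, Out and Rev *marked*, with mark $t$. The seed piece is marked with $s$. Define $R$ by the first of these rules that applies, and leave it undefined if none does.

1. If the seed piece is present, $R$ is $s$.
2. If an In and a marked piece are present, $R$ is the mark. (We will see that the marks in a block agree; on other contents, break ties arbitrarily.)
3. Suppose a Hold and four In pieces are present, and the four input glues support some tile type. Let $\rho\in\mathbb Z_n$ be the sum of the five labels. Then $R$ is $t^\rho$ if that type is supported, and otherwise the supported type of least index.

**Lemma 4.9.** *These pieces form a kit.*

*Proof.* Each piece meets at most one bar. By (4.1), two bars in different blocks share at most one edge. This gives (K1) for fragments in different blocks.

Within a block, any two of the five regions (the four bars and $c$) share at most one edge. So only Elbow and the seed piece need attention. The inner weak glues of an Elbow all lie on $c$. A fragment that avoids $c$ lies in one bar, so it faces at most one of them. A proper fragment of the seed piece misses $k_0$ or $c$. Its inner weak glues thus all lie on $c$, or consist of the single plug on $k_0$. This proves (K1).

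For (K2), the stem of a piece contains $u_d$ whenever the piece covers bar $d$, and contains $c$ whenever the piece covers $c$. ∎

**Lemma 4.10.** *In a layout, all marked pieces in a block have the same mark. If a block contains $\mathrm{In}(d,a,r)$, then its neighbor across side $d$ represents a tile with glue $a$ on side $d+2$. Safety holds.*

*Proof.* As before, the first piece in any block other than the seed's is an In. Inner plugs with messages in $G$ occur only on In pieces. Out and Rev require $c$ to be covered.

We claim that the marks in a block agree and that, outside the seed block, the first marked piece is added only when the In pieces already present support its mark.

Suppose $c$ is covered by a marked piece with mark $t$. It is the first marked piece in the block. If it is a Pick or an Elbow, its sockets certify that $t$ is supported. Every later marked piece reads the message $t$ from $c$, so it is an Out of type (i) with mark $t$.

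Suppose instead that $c$ is covered by $\mathrm{Hold}(d,a,a',r)$. Then bars $d$ and $d+1$ are In pieces with glues $a$ and $a'$. A marked piece in bar $d+2$ is an Out that reads bar $d+3$, so it can be added only after bar $d+3$ is filled. There are two cases.

- Bar $d+3$ is marked. It is then the first marked piece. It is a Rev or an Out of type (iv), and in either case its mark is supported. A later marked piece in bar $d+2$ has type (ii) and copies the mark.
- Bar $d+3$ is an In. Then the only possible marked piece is an Out of type (iii), whose mark is supported.

This proves the claim. Rule 3 applies only to a full block with no marked piece. So the value of $R$ on a block never changes once it is defined, and when it becomes defined it is supported by the In pieces present.

Finally, $\mathrm{In}(d,a,r)$ requires the plug $a$ on the front of $u'_{d+2}$ in the neighbor. That plug belongs to a marked piece whose mark has glue $a$ on side $d+2$, and the neighbor represents this mark. So In pieces report the true glues of resolved neighbors, and Safety follows. ∎

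**Lemma 4.11.** *Progress holds.*

*Proof.* First we show that all bars of a resolved block can be filled. Under rule 3 they are filled already. Otherwise the block has a mark $t'$, its center is covered, and at least one bar is filled. Suppose bar $e$ is empty and bar $e+1$ is filled. Bar $e+1$ does not belong to a Rev or an Elbow, since either would have a socket facing bar $e$. So it offers a plug $\nu\in G\cup\{t'\}$ to bar $e$.

If $c$ belongs to a marked piece, an Out of type (i) fits. If $c$ is $\mathrm{Hold}(d,a,a',r)$, then exactly one of bars $d+2$, $d+3$ is empty and the other is marked. By the proof of Lemma 4.10, the empty one is $d+2$, and an Out of type (ii) fits. Repeating this fills all bars.

Now suppose $t$ can attach at $z$, and fill the resolved neighbors of $z$. Suppose the neighbor across side $d$ represents a tile with glue $a$ facing $z$. Its bar $d+2$ is not an In, because $z$ is unresolved. So that bar is marked, and it has the plugs $a$ and $*$ on its two fronts. Its bar $d+3$ does not belong to an Elbow, since that would require bar $d+2$ to be an In. So the back of $k'_{d+3}$ has the plug $*$. By (4.1), we can add $\mathrm{In}(d,a,r)$ to block $z$, with any label, whenever bar $d$ is empty. The outside plug needed by $\mathrm{Elbow}(t,d)$ is also in place.

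Choose a minimal side set $M$ of $t$ on which $t$ matches its neighbors. Block $z$ is unresolved, so it has no marked piece. There are two cases.

**Case 1: $c$ is empty.** Add the missing In pieces on the sides in $M$. This resolves nothing.

- If $M=\{d\}$ and bar $d+1$ is empty, add $\mathrm{Elbow}(t,d)$.
- If $M=\{d\}$ and bar $d+1$ is an In, add the Pick for $t$ that reads bars $d$ and $d+1$.
- If $|M|=2$, add the Pick for $t$ that reads the two bars of $M$.
- If $|M|\ge3$, then $M$ contains two consecutive sides $d,d+1$. Add $\mathrm{Hold}(d,t_d,t_{d+1},r)$. If all four bars are filled, choose $r$ so that the sum of the labels is the index of $t$. Otherwise the block remains unresolved, and we continue with Case 2.

Except when we pass to Case 2, the last addition resolves $z$ to $t$.

**Case 2: $c$ is $\mathrm{Hold}(d,a,a',r)$.** Bars $d+2$ and $d+3$ are not both filled, since otherwise the four input glues would support $t$ and rule 3 would apply. Add the missing In pieces on the sides in $M$, one at a time. If one of them fills the last empty bar, choose its label so that the sum is the index of $t$. This resolves $z$ to $t$.

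Otherwise the block is still unresolved, its In pieces support $t$, and one of the following applies.

- Bars $d+2$ and $d+3$ are both empty. Add an Out of type (iv) with mark $t$.
- Only bar $d+2$ is empty. Add an Out of type (iii) with mark $t$.
- Only bar $d+3$ is empty. Add a Rev with mark $t$.

In each case the required piece is in the kit, and it resolves $z$ to $t$. ∎

Theorems 3.1, 4.4 and 4.8 together prove Theorem 1.1.

Two questions remain open. (1) Can scale factor 3 and temperature 2 be achieved with $O(|T|)$ tile types? (2) Theorem 3.1 uses both the full dynamics and the confinement of free assemblies to one block. What is the least scale factor if the simulator need only reproduce terminal shapes?
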